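# The optimal number of linear measurements for a stable manifold embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhari and Wakin bounded the number of linear measurements that suffice to preserve all distances on a $K$-dimensional manifold to within $1\pm\varepsilon$, in terms of its volume and reach. Their bound and its later refinements grow at least like $\varepsilon^{-2}$. We determine the optimal number of measurements up to absolute constants, simultaneously in the dimension, volume, reach and accuracy. There are three regimes. For fixed geometric parameters and small $\varepsilon$, the answer is of order $\varepsilon^{-2K/(K+6)}$. The measurement matrix depends on the manifold, which is necessary for such an improvement.

## 1. Introduction

A *manifold* is a nonempty compact smooth submanifold, without boundary, of some $\mathbb R^N$. Its reach $\tau$ is the reciprocal of the condition number used in [EW]. Let $\omega_K$ be the volume of the unit ball of $\mathbb R^K$. For $v\ge1$, let $\mathfrak M(K,v)$ be the class of $K$-dimensional manifolds, in any ambient dimension, with
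$$\operatorname{vol}(\mathcal M)\le v\,\omega_K\tau^K .$$
A map $g:\mathcal M\to\mathbb R^M$ is an *$\varepsilon$-embedding* if
$$(1-\varepsilon)|x-y|\le |g(x)-g(y)|\le(1+\varepsilon)|x-y|\qquad(x,y\in\mathcal M).$$
Throughout, $c$ and $C$ denote positive absolute constants whose values may change. In particular, they never depend on $K$. Logarithms are natural, and $a_+=\max(a,0)$.

### Previous results

Improving on Baraniuk and Wakin [BW] (see also Clarkson [Cl]), Eftekhari and Wakin [EW, Theorem 2] proved that a Gaussian matrix with
$$M=O\big(\varepsilon^{-2}(K\log(1/\varepsilon)+\log v)\big)$$
rows is an $\varepsilon$-embedding with high probability. They assume that $v$ is at least exponential in $K$.

Dirksen [Di] removed the factor $\log(1/\varepsilon)$. Iwen, Schmidt and Tavakoli [IST1] removed the assumption on $v$ and also treated manifolds with boundary. To my knowledge, the best general bound in the literature is the resulting
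$$M=O\big(\varepsilon^{-2}(K+\log v)\big).\tag{1}$$
Projecting onto the span of a net and its tangent spaces gives the elementary bound $O_K(v\varepsilon^{-K/2})$. This has a better exponent only for $K\le3$. The lower bounds of [IST2] apply to arbitrary maps, but they stay bounded as $\varepsilon\to0$. Linear embeddings adapted to the data have been studied algorithmically, for example in [HSYB, BT].

For sets of $n$ points, the corresponding problem was settled recently. Jain [Ja] proved the upper bound $O(\varepsilon^{-2}\log(2+\varepsilon^2n))$. For $\varepsilon\ge 2/\sqrt n$, it matches the lower bounds of Larsen–Nelson [LN] and Alon–Klartag [AK].

### The new result

For $K\ge1$, $v\ge1$ and $0<\varepsilon\le1/3$, define
$$
M_*=\begin{cases}
\varepsilon^{-2}\big(K+\log(\varepsilon^2v)\big), & \varepsilon\ge v^{-1/2} &\text{(regime I)},\\[3pt]
K\,v^{8/(K+8)}\,\varepsilon^{-2K/(K+8)}, & v^{-1-4/K}\le\varepsilon<v^{-1/2} &\text{(regime II)},\\[3pt]
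K\,v^{4/(K+6)}\,\varepsilon^{-2K/(K+6)}, & \varepsilon<v^{-1-4/K} &\text{(regime III)}.
\end{cases}
$$

**Theorem 1.** *There are absolute constants $c,C,C_0>0$ such that the following hold.*

**(a)** *Every $\mathcal M\in\mathfrak M(K,v)$ has a linear $\varepsilon$-embedding into $\mathbb R^M$ with $M\le CM_*$.*

**(b)** *If $v\ge C_0^K$, there is a connected $\mathcal M\in\mathfrak M(K,v)$ for which every linear $\varepsilon$-embedding into $\mathbb R^M$ has $M\ge cM_*$. In regimes I and II, this holds for nonlinear embeddings too.*

We always have $M_*\le\varepsilon^{-2}(K+\log v)$, so (a) is never worse than (1). In regime I it replaces $\log v$ by $\log(\varepsilon^2v)$. In the other regimes it lowers the exponent of $1/\varepsilon$, in every dimension $K$. For example, a fixed curve needs only $O(\varepsilon^{-2/7})$ measurements, and a fixed surface needs only $O(\varepsilon^{-1/2})$.

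Part (b) shows that only the constant can be improved further. Its hypothesis on $v$ is of the same kind as the one in [EW].

The matrix in (a) depends on $\mathcal M$. This is unavoidable: (1) is sharp for Gaussian matrices, and no distribution chosen independently of $\mathcal M$ can beat $\varepsilon^{-2}$ (see Section 6).

We will use the following description of regimes II and III. For $\varepsilon^2v<1$, put
$$m_1=\varepsilon^{-2}(\varepsilon^2v)^{8/(K+8)},\qquad m_2=\varepsilon^{-2}(\varepsilon^3v)^{4/(K+6)}.$$
Direct calculation gives $m_1\ge v$, $M_*=K\max(m_1,m_2)$, and
$$m_1^{-1/2}\Big(\frac v{m_1}\Big)^{4/K}=\varepsilon=m_2^{-1/2}\Big(\frac{v^2}{m_2^3}\Big)^{1/K}.\tag{2}$$

### Idea of the proof

A map with $O(m)$ rows can preserve exactly all inner products with a chosen $m$-dimensional subspace. It can also preserve exactly about $m^2$ further inner products, while keeping the others under control. We expand each secant in a multiscale series and spend these two budgets on the largest terms of its squared length.

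Two errors remain, corresponding to the two sides of (2). The first comes from distant pairs of points. The second comes from the interaction of a coarse and a fine scale along short secants. Two explicit families of manifolds show that both errors must occur.

## 2. Rank reduction with prescribed tolerances

The first lemma is a version of Jain's rank-reduction step [Ja] with individual tolerances, in the style of Lovett and Meka [LM]. It is essential for us that some tolerances may be zero.

We replace Jain's matrix Brownian motion by a maximum principle. The potential is in the spirit of [LRR, PV], and the final dimension count is that of Barvinok and Pataki [Ba, Pa].

**Lemma 2.** *Let $z_1,\dots,z_p\in\mathbb R^n$ and $\lambda_i\ge0$ satisfy $\sum_i e^{-\lambda_i}\le n^2/64$. There is a symmetric matrix $S$ with $0\preceq S\preceq2I$ and $\operatorname{rank}S\le3n/4$ such that*
$$\big|\langle Sz_i,z_i\rangle-|z_i|^2\big|\le17\sqrt{\lambda_i/n}\;|z_i|^2\quad\text{for all }i.$$

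*Proof.* We may assume $|z_i|=1$. On the space of symmetric matrices with the Frobenius norm, the functional $\ell_i(H)=\langle Hz_i,z_i\rangle$ has norm one. Define
$$\mathcal B=\{H:\ \|H\|_{\rm op}\le\sqrt n,\ \ |\ell_i(H)|\le17\sqrt{\lambda_i}\text{ for all }i\},$$
$$\phi_i(t,H)=e^{-(1+t)\lambda_i}\cosh\big(\sqrt{\lambda_i}\,\ell_i(H)\big),$$
$$F(t,H)=\|H\|_F^2-64\sum_i\phi_i(t,H)-\frac{n^2t}{8}.$$
The set $\mathcal B$ is compact, and $\|H\|_F^2\le n^2$ on it. So $F$ attains its maximum on $[0,\infty)\times\mathcal B$, say at $(t,H)$. Since $F(t,H)\ge F(0,0)\ge-n^2$, we have
$$t\le16,\qquad \sum_i\phi_i(t,H)\le n^2/32.$$
Call $i$ *tight* if $|\ell_i(H)|=17\sqrt{\lambda_i}$. This includes every $i$ with $\lambda_i=0$. Since $t\le16$, a tight index has $\phi_i(t,H)\ge1/2$. Hence at most $n^2/16$ indices are tight.

Let $L$ be the span of the eigenvectors of $H$ with eigenvalues in $(-\sqrt n,\sqrt n)$, and let $P_L$ be the orthogonal projection onto $L$. Let $W$ be the space of symmetric $Z$ such that $Z=P_LZP_L$ and $\ell_i(Z)=0$ for all tight $i$.

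For $Z\in W$ and small $|\eta|$, we have $H+\eta Z\in\mathcal B$. So the second derivative of $F$ in the direction $Z$ is nonpositive. Summing over an orthonormal basis of $W$ gives
$$2\dim W\le64\sum_i\lambda_i\phi_i(t,H).$$
Maximality also gives $\partial_tF(t,H)\le0$, which says that the right side is at most $n^2/8$. Therefore
$$\tfrac12(\dim L)^2\le\dim W+\frac{n^2}{16}\le\frac{n^2}8.$$
Thus at least $n/2$ eigenvalues of $H$ equal $\pm\sqrt n$. One of the two matrices $S=I\pm H/\sqrt n$ has all the required properties. ∎

We now iterate this step and also keep one subspace intact. The latter device appears in [BT]. For a linear map $\Phi$, write
$$B_\Phi(a,b)=\langle\Phi a,\Phi b\rangle-\langle a,b\rangle .$$

**Lemma 3.** *Let $m\ge1$ be an integer and let $E\subset\mathbb R^N$ be a subspace of dimension at most $m$. Let $(G_i)$ be a countable family of subspaces of dimension at most $d$. Suppose $\lambda_i\ge0$ and $9^d\sum_ie^{-\lambda_i}\le m^2/64$. Then there is a linear $\Phi:\mathbb R^N\to\mathbb R^{2m}$ such that $B_\Phi(a,b)=0$ whenever $a\in E$, and*
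$$|B_\Phi(a,b)|\le2\big(e^{128\sqrt{\lambda_i/m}}-1\big)|a||b|\qquad(a,b\in G_i).$$

*Proof.* First consider finitely many vectors $z_i$ with $\sum_i e^{-\lambda_i}\le m^2/64$. While the current dimension $n$ exceeds $m$, apply Lemma 2, write $S=R^{\mathsf T}R$ where $R$ has at most $3n/4$ rows, and replace each $z_i$ by $Rz_i$.

The dimensions $n$ used in this process satisfy
$$17\sum n^{-1/2}\le\frac{17}{1-\sqrt{3/4}}\,m^{-1/2}\le128\,m^{-1/2}.$$
Since $|\prod(1+\delta_k)-1|\le e^{\sum|\delta_k|}-1$, the composite map $\Psi:\mathbb R^N\to\mathbb R^m$ satisfies
$$|B_\Psi(z_i,z_i)|\le\big(e^{128\sqrt{\lambda_i/m}}-1\big)|z_i|^2 .$$
Also $\|\Psi\|_{\rm op}\le2^{N/2}$. By compactness, the conclusion extends to countably many vectors.

Let $Q$ be the orthogonal projection onto $E^\perp$. For each $i$, take a $1/4$-net of the unit sphere of $QG_i$ with at most $9^d$ points, and give each point the tolerance $\lambda_i$. Apply the preceding construction to all these points.

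The norm of a symmetric bilinear form is at most twice the largest absolute value of its quadratic form on such a net. Finally, set $\Phi x=(x-Qx,\Psi Qx)\in E\oplus\mathbb R^m$. Then $B_\Phi(a,b)=B_\Psi(Qa,Qb)$, which proves the lemma. ∎

## 3. A multiscale decomposition of secants

Let $\mathcal M\in\mathfrak M(K,v)$, scaled to have reach one. Let $T_x$ be its tangent space at $x$, and let $P_x$ be the orthogonal projection onto $T_x$. We use three published facts.

* **(G1)** [Fe, Theorem 4.18]. A manifold has reach at least $\tau$ if and only if $\operatorname{dist}(y-x,T_x)\le|y-x|^2/(2\tau)$ for all its points $x,y$.
* **(G2)** [BLW]. For reach one, the largest principal angle $\vartheta$ between $T_x$ and $T_y$ satisfies $\sin(\vartheta/2)\le|x-y|/2$. Hence $\|P_x-P_y\|_{\rm op}=\sin\vartheta\le|x-y|$.
* **(G3)** [EW, Lemma 12], following [NSW]. For reach one, $x\in\mathcal M$ and $r\le1/4$, we have $\operatorname{vol}(\mathcal M\cap B(x,r))\ge(1-r^2/4)^{K/2}\omega_Kr^K$.

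By (G1) and (G2), a unit secant $u=(x-y)/|x-y|$ satisfies
$$|u-P_pu|\le\tfrac12|x-y|+|x-p|\qquad(p\in\mathcal M).\tag{3}$$

For $j\ge0$, put $r_j=2^{-j}/20$ and let $X_j$ be a maximal $r_j$-separated subset of $\mathcal M$. Applying (G3) to disjoint balls of radius $r_j/2$ gives
$$|X_j|\le41^Kv\,2^{jK}.\tag{4}$$
We also have the local bound
$$|X_j\cap\overline B(p,R)|\le(5R/r_j)^K\qquad(p\in\mathcal M,\ r_j\le R\le1/4).\tag{5}$$
Indeed, by (3), $P_p$ shrinks distances within $\mathcal M\cap\overline B(p,R)$ by a factor of at most two. A volume comparison in $T_p$ then gives (5).

For $x\in\mathcal M$, choose $p_j(x)\in X_j$ within distance $r_j$ of $x$, and put $p_{-1}(x)=p_0(x)$. Define the linear subspace
$$F_j(x)=\operatorname{span}\{p_j(x),p_{j-1}(x)\}+T_{p_j(x)}+T_{p_{j-1}(x)}.$$
Its dimension is at most $4K$.

For $x\ne y$, let $l=l(x,y)$ be the least integer $l\ge0$ with $r_l\le|x-y|$. If $l\ge1$, then $|x-y|<2r_l$. As in [BW, Cl, EW], we approximate a secant by tangent vectors at the scales where it is short.

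**Lemma 4.** *The unit secant $u=(x-y)/|x-y|$ is the sum of the following vectors, called its pieces:*

* *for each level $0\le j\le l$, one piece in $F_j(x)+F_j(y)$;*
* *for each level $j>l$, one piece in $F_j(x)$ and one in $F_j(y)$.*

*A piece of level $j$ has norm at most $2\cdot2^{-j-(j-l)_+}$.*

*Proof.* Put $x_j=p_j(x)+P_{p_j(x)}(x-p_j(x))$, and define $y_j$ in the same way. By (G1), both $|x-x_j|$ and $|y-y_j|$ are at most $r_j^2/2$. Set
$$u_j=P_{p_j(x)}u\quad(0\le j<l),\qquad u_l=\frac{x_l-y_l}{|x-y|}.$$
Then $|u-u_j|\le2r_j$ for $0\le j\le l$, by (3) when $j<l$ and directly when $j=l$. Now write
$$u=u_0+\sum_{j=1}^l(u_j-u_{j-1})+\sum_{j>l}\frac{x_j-x_{j-1}}{|x-y|}-\sum_{j>l}\frac{y_j-y_{j-1}}{|x-y|}.$$
The terms lie in the stated subspaces. We have $|u_0|\le2$ and $|u_j-u_{j-1}|\le6r_j$. Each term in the last two sums has norm at most $5r_j^2/(2r_l)\le2^{l-2j}$. ∎

Call the subspace that Lemma 4 assigns to a piece its *carrier*. Now consider two pieces, possibly equal, of the same secant, at levels $j\le k$. The *carrier of the pair* is the sum of their carriers. It has dimension at most $16K$.

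We assign to the pair a *type* $\alpha$ and a weight $\pi_\alpha$.

* If $l=0$, the pair has the **far type** $(j,k)$, and $\pi_\alpha=4^{-j-k}$.
* If $l\ge1$, it has the **near type** $(j,k,t)$, where $t=(k-l)_+\in\{0,\dots,k\}$. We put
$$s=\max(k,j+t)=k+(j-l)_+,\qquad\pi_\alpha=2^{-j-s-t}.$$

By Lemma 4, the product of the norms of the two pieces is at most $4\pi_\alpha$.

Let $\nu_\alpha$ be the number of distinct carriers of pairs of type $\alpha$, taken over all secants.

**Lemma 5.** *For a far type, $\nu_\alpha\le C^Kv^22^{(j+k)K}$. For a near type, $\nu_\alpha\le C^Kv\,2^{sK}$.*

*Proof.* If $0\le i\le k$, then $p_i(z)$ is within $2r_i$ of $p_k(z)$. So by (5), once $p_k(z)$ is known, there are at most $100^K$ possibilities for $F_i(z)$.

Label the endpoints of the secant $z,z'$ so that $F_k(z)$ is a summand of the carrier of the level-$k$ piece. The carrier of the pair is a sum of some of the spaces
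$$F_k(z),\quad F_j(z),\quad F_j(z'),\quad F_k(z'),$$
and the last of these is needed only when $k\le l$. Hence the carrier is determined, up to $C^K$ possibilities, by $p_k(z)$, by $p_j(z')$ and, when $k\le l$, by $p_k(z')$.

For a far type, $k\le l$ forces $j=k=0$. So in all cases $\nu_\alpha\le C^K|X_k||X_j|$, and (4) applies.

For a near type, first choose $p_k(z)$, in at most $41^Kv2^{kK}$ ways.

* If $t=0$, then $k\le l$ and $|z-z'|<2r_k$. So $p_k(z')$ is within $4r_k$ of $p_k(z)$. By (5), there are at most $C^K$ possibilities for $p_k(z')$ and $p_j(z')$.
* If $t>0$, then $l=k-t<k$ is determined by the type. The point $p_j(z')$ is within $r_k+2r_l+r_j\le4r_{\min(j,l)}$ of $p_k(z)$. By (5), it has at most $20^K2^{(j-l)_+K}$ possibilities.

Both cases give the stated bound. ∎

## 4. The upper bound

**Proposition 6.** *Let $m$ be a positive integer with $m\ge K+(\log(v/m))_+$. There is a linear $\Phi:\mathbb R^N\to\mathbb R^{2m}$ such that every unit secant $u$ of $\mathcal M$ satisfies*
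$$
\big||\Phi u|^2-1\big|\le
\begin{cases}
C\sqrt{\dfrac{K+\log(v/m)}m},&m<v,\\[10pt]
C\sqrt{\dfrac Km}\left[\Big(\dfrac vm\Big)^{4/K}+\Big(\dfrac{v^2}{m^3}\Big)^{1/K}\right],&m\ge v.
\end{cases}
$$

*Proof.* We will choose an integer $J$ and a subspace $E$, of dimension at most $m$, that contains all pieces of level less than $J$. All sums over $\alpha$ below run over the types with $j\ge J$. We will also choose tolerances $\lambda_\alpha\ge0$ satisfying
$$9^{16K}\sum_\alpha\nu_\alpha e^{-\lambda_\alpha}\le m^2/64.\tag{6}$$

Given these choices, apply Lemma 3 to the carriers of these types. Expand $B_\Phi(u,u)$ using the absolutely convergent series of Lemma 4. Terms involving a piece in $E$ vanish. For a fixed secant, each type occurs in at most eight terms. Hence
$$|B_\Phi(u,u)|\le C\sum_\alpha\pi_\alpha\big(e^{128\sqrt{\lambda_\alpha/m}}-1\big).\tag{7}$$
We will estimate this sum using a consequence of convexity:
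$$e^{128\sqrt{\Lambda\xi/m}}-1\le\sqrt{\Lambda/m}\;e^{128\sqrt\xi}\qquad(0\le\Lambda\le m,\ \xi\ge0).\tag{8}$$

**Case $m<v$.** Take $J=0$ and $E=\{0\}$. Put
$$\Lambda=K+\log(v/m),\qquad\lambda_\alpha=2\Lambda(A+j+k),$$
where $A\ge1$ is an absolute constant to be chosen.

There are at most $k+2$ types with given $j,k$. Since $k\le s\le j+k$ for near types, each of them satisfies $\pi_\alpha\le2^{-j-k}$ and $\nu_\alpha\le C^Kv^22^{(j+k)K}$. Since $\lambda_\alpha\ge2\log(v/m)+2K(A+j+k)$, we get
$$\nu_\alpha e^{-\lambda_\alpha}\le m^2(Ce^{-2A})^K2^{-j-k}.$$
So (6) holds when $A$ is large enough. By (7) and (8),
$$|B_\Phi(u,u)|\le C\sqrt{\Lambda/m}\sum_{j,k\ge0}(k+2)2^{-j-k}e^{128\sqrt{2(A+j+k)}}\le C\sqrt{\Lambda/m}.$$

**Case $m\ge v$.** Define $a,b,\kappa$ by
$$2^{aK}=m/v,\qquad2^{bK}=m^2/v,\qquad\kappa=2^{-4a}+2^{-a-b}.$$
Thus $\kappa$ is the bracket in the statement.

Let $J=\lfloor a\rfloor-7$, which may be negative. Let $E$ be spanned by all $p$ and $T_p$ with $p\in X_j$ and $0\le j<J$. It contains every piece of level less than $J$. By (4),
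$$\dim E\le(K+1)41^Kv\,2^{JK}\le(82/128)^Km\le m.$$

For each type with $j\ge J$, define $\theta_\alpha\ge0$ and $\sigma_\alpha\in\mathbb R$ by
$$
\begin{array}{lll}
\text{far:}&\theta_\alpha=\tfrac12(j+k-2J),&\sigma_\alpha=3\theta_\alpha,\\[3pt]
\text{near:}&\theta_\alpha=\tfrac12(j-J+t),&\sigma_\alpha=s-b+\theta_\alpha.
\end{array}
$$
Then $\pi_\alpha=2^{-4J}2^{-\sigma_\alpha-\theta_\alpha}$ for far types, and $\pi_\alpha=2^{-J-b}2^{-\sigma_\alpha-\theta_\alpha}$ for near types. Using $a-8<J\le a$ and Lemma 5, we obtain in both cases
$$\pi_\alpha\le C\kappa\,2^{-\sigma_\alpha-\theta_\alpha},\qquad\nu_\alpha\le C^Km^2\,2^{(\sigma_\alpha-\theta_\alpha)K}.\tag{9}$$

Moreover, for every interval $I$ of length one,
$$\sum_{\alpha:\ \sigma_\alpha\in I}2^{-\theta_\alpha}\le C.\tag{10}$$
For far types, even the sum over all $j,k\ge J$ is bounded. For near types, fix $j$ and $t$. The condition $\sigma_\alpha\in I$ leaves at most two values of $s=\max(k,j+t)$. Each comes from at most $t+1$ values of $k\ge j$. The near types therefore contribute at most
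$$\sum_{j\ge J,\ t\ge0}2(t+1)2^{-(j-J+t)/2}\le C,$$
which proves (10).

Now set
$$\lambda_\alpha=2K(\sigma_\alpha+A)_+ .$$
For every real $\xi$ we have $2^\xi e^{-2\xi_+}\le2^{-|\xi|}$. Together with (9) and (10), this gives
$$\sum_\alpha\nu_\alpha e^{-\lambda_\alpha}\le m^2(C2^{-A})^K\sum_\alpha2^{-\theta_\alpha}2^{-|\sigma_\alpha+A|}\le Cm^2(C2^{-A})^K,$$
with constants independent of $A$. Fix an absolute constant $A$ large enough for (6).

Types with $\sigma_\alpha\le-A$ have zero tolerance and contribute nothing to (7). For the others, (8)–(10) give
$$|B_\Phi(u,u)|\le C\kappa\sqrt{K/m}\sum_{\alpha:\ \sigma_\alpha>-A}2^{-\theta_\alpha}2^{-\sigma_\alpha}e^{128\sqrt{2(\sigma_\alpha+A)}}\le C\kappa\sqrt{K/m}.\qquad∎$$

**Proof of Theorem 1(a).** Take $m=\lceil A'M_*\rceil$, where $A'\ge1$ is a large absolute constant.

In regime I, $m\ge\varepsilon^{-2}$, so $(\log(v/m))_+\le\log(\varepsilon^2v)$. Thus Proposition 6 applies. Since $\kappa\le2$ when $m\ge v$, both of its cases give error at most
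$$C\sqrt{(K+\log(\varepsilon^2v))/m}\le C\varepsilon/\sqrt{A'}.$$

In regimes II and III, $m\ge A'K\max(m_1,m_2)\ge Kv$. The second case of Proposition 6 and (2) again give error at most $C\varepsilon/\sqrt{A'}$.

For $A'$ large enough, every unit secant satisfies $\big||\Phi u|-1\big|\le\big||\Phi u|^2-1\big|\le\varepsilon$. The target dimension is $2m\le4A'M_*$. ∎

## 5. The lower bound

Let $Y$ be a set of unit vectors. Say that $f:Y\to\mathbb R^M$ is *$\delta$-accurate* if
$$|\langle f(y),f(z)\rangle-\langle y,z\rangle|\le\delta\qquad(y,z\in Y).$$
We first find a small set $Y$ that has no accurate map into low dimension. We then encode $Y$ in the curvature of a manifold.

### 5.1 A hard finite set

The next lemma is a form of the lower bounds in [LN, AK]. We include a counting proof, modelled on [LN], that covers the parameters we need.

**Lemma 7.** *For integers $k\ge1$ and $q\ge256$, there is a set $Y$ of at most $Ckq^2$ unit vectors such that every $\frac1{10\sqrt k}$-accurate map $Y\to\mathbb R^M$ has $M>\frac1{26}k\log q$.*

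*Proof.* Put $n=kq$ and $\delta=1/(10\sqrt k)$. It suffices to exclude $M=\lfloor\frac1{26}k\log q\rfloor$. Then $M\le n$, and we may assume $M\ge1$.

Split the coordinates of $\mathbb R^n$ into $k$ blocks of size $q$. Let $\Omega$ consist of the $q^k$ unit vectors that have one entry $k^{-1/2}$ in each block and zeros elsewhere. Put
$$U=[-\delta,\delta]^n+\tfrac18B_2^n,$$
where $B_2^n$ is the Euclidean unit ball. Then $\Omega\subset10U$.

We claim that every subspace $L$ of dimension at most $M$ satisfies
$$|\Omega\cap(L+U)|\le q^{3k/4}.\tag{11}$$
The set in question lies in $(L\cap11U)+U$. By a volume comparison in $L$, it is covered by $23^M$ translates of $2U$.

Suppose two points of $\Omega$ lie in the same translate and differ in $h$ blocks. Their difference belongs to $4U$, so $2h(0.6)^2/k\le1/4$ and hence $h\le k/2$. Each translate therefore contains at most $2^kq^{k/2}$ points of $\Omega$. Since $23^M$ and $2^k$ are both at most $q^{k/8}$, (11) follows.

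The dual Sudakov inequality [PT] states that a Euclidean ball of radius $R$ can be covered by $\exp\big(C(R\,\mathbb E\|G\|/\eta)^2\big)$ balls of radius $\eta$ in any norm $\|\cdot\|$, where $G$ is a standard Gaussian vector. A standard Gaussian $n\times M$ matrix has expected operator norm at most $2\sqrt n$. So there is a set $\mathcal A$ of at most $e^{Cn^2}$ matrices such that every $n\times M$ matrix of Frobenius norm at most $2\sqrt n$ is within $1/16$ of a member of $\mathcal A$ in operator norm.

Sample $p$ independent uniform points of $\Omega$. By (11), the probability that they all lie in $\operatorname{range}(A')+U$ for some $A'\in\mathcal A$ is at most $e^{Cn^2}q^{-kp/4}$. This is less than one for some $p\le Ckq^2$. Fix a sample for which this event fails. Let $Y$ consist of this sample and the basis vectors $e_1,\dots,e_n$.

Suppose $f:Y\to\mathbb R^M$ is $\delta$-accurate. Then $|f|\le2$. The matrix $A$ with rows $f(e_i)$ satisfies $\|A\|_F\le2\sqrt n$ and $\|Af(y)-y\|_\infty\le\delta$ for all $y\in Y$. Choose $A'\in\mathcal A$ with $\|A-A'\|_{\rm op}\le1/16$. Then $y\in A'f(y)+U$ for every $y\in Y$, a contradiction. ∎

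### 5.2 Encoding a finite set in a manifold

**Lemma 8.** *Let $v\ge C_0^K$, with $C_0$ a sufficiently large absolute constant. Let $\beta\ge v$, and let $Y$ be a set of at most $\beta$ unit vectors. There are connected $\mathcal M_1,\mathcal M_2\in\mathfrak M(K,v)$ such that:*

1. *every $\varepsilon$-embedding of $\mathcal M_1$ into $\mathbb R^M$ yields a $C\varepsilon(\beta/v)^{4/K}$-accurate map $Y\to\mathbb R^M$;*
2. *every linear $\varepsilon$-embedding of $\mathcal M_2$ into $\mathbb R^M$ yields a $C\varepsilon(\beta^3/v^2)^{1/K}$-accurate map $Y\to\mathbb R^M$.*

*Proof.* **The base manifold.** For $n\ge6$, take the closed polygon with successive vertices $e_1,\dots,e_n\in\mathbb R^n$. Round each corner smoothly, within distance $1/10$ of the vertex and in the plane of its two edges. Use one fixed rounding for all corners and all $n$. Call the resulting embedded closed curve $\Gamma_n$.

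Cut $\Gamma_n$ into arcs at the midpoints of the edges. Each arc involves only three consecutive coordinates, so any pair of arcs is congruent to a pair of arcs of $\Gamma_6$. The smooth closed curve $\Gamma_6$ has positive reach. By (G1), all the curves $\Gamma_n$ therefore have reach at least $c$.

Let $\Sigma\subset\mathbb R^K$ be the unit sphere if $K\ge2$, and a single point if $K=1$. Put
$$\mathcal M_0=\Gamma_n\times\Sigma.$$
This is a connected $K$-dimensional manifold with diameter at most $C$ and volume at most $CnK\omega_K$. Its reach is at least $c$, by (G1) applied to each factor.

**Graphs over the base.** Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $p\in\mathbb R^{n+K}$, a unit vector $t$ and $0<\rho\le1$, define the bump
$$\psi_{p,t,\rho}(x)=\rho\,\langle x-p,t\rangle\,\chi(|x-p|/\rho).$$
This function and the operator norms of its first two derivatives are bounded by an absolute constant. The function and its derivatives vanish outside the open ball $B(p,\rho)$. On $B(p,\rho/2)$, its derivative in the direction $t$ equals $\rho$.

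Every function $h$ used below is a sum of such bumps multiplied by vectors of norm at most one. Each point lies in at most two of the corresponding open balls. Hence $|h|$, $\|Dh\|$ and $\|D^2h\|$ are at most $C$.

Write $\hat x=(x,h(x))$. The graph $\{\hat x:x\in\mathcal M_0\}$ has diameter at most $C$ and volume at most $C^Kn\omega_K$. For $x,x'\in\mathcal M_0$, let $w$ be the projection of $x'-x$ onto $T_x\mathcal M_0$. Then $(w,Dh(x)w)$ is tangent to the graph at $\hat x$, and Taylor's theorem gives
$$\big|\hat x'-\hat x-(w,Dh(x)w)\big|\le C|x'-x-w|+C|x'-x|^2\le C|\hat x'-\hat x|^2.$$
By (G1), the graph has reach at least $c$. So it belongs to $\mathfrak M(K,C_1^Kn)$ for an absolute constant $C_1\ge1$.

Take $n=\lfloor v/C_1^K\rfloor$. If $C_0\ge6C_1$, then $n\ge6$ and
$$v/(2C_1)^K\le n\le v.\tag{12}$$
All our graphs then belong to $\mathfrak M(K,v)$.

**Placing the bumps.** Let $Z_i$ be the cylinder formed by the product of the line through $e_i,e_{i+1}$ with $\Sigma$ (indices modulo $n$). We use the following packing fact.

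> **(P)** If $p\in Z_i$, $0<R\le1$ and $d>0$, then $Z_i\cap\overline B(p,R)$ contains at least $(R/2d)^K$ points at mutual distance at least $d$.

To see this, take a maximal $d$-separated subset of the ball of radius $R/2$ in the tangent space at $p$. Lift it to $Z_i$ by the local inverse of the orthogonal projection. The lift does not decrease distances and stays in $\overline B(p,R)$.

Choose $o_i\in Z_i$ over the midpoint of the $i$th edge. These points are at mutual distance at least $1/\sqrt2$, and $Z_i\cap\overline B(o_i,1/5)\subset\mathcal M_0$. Put
$$r=\tfrac1{200}(n/\beta)^{1/K}\le\tfrac1{200}.$$
Apply (P) at every $o_i$ with $R=1/10$ and $d=10r$. This gives at least $\beta$ points in total, at mutual distance at least $10r$. Assign to each $y\in Y$ its own point $p_y$ among them, and let $t_y$ be the unit axial direction of the cylinder on which $p_y$ was chosen. Every point of that cylinder within $3r$ of $p_y$ belongs to $\mathcal M_0$.

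**The first manifold.** Let $\mathcal M_1$ be the graph of
$$h_1=\sum_{y\in Y}\psi_{p_y,t_y,r}\;y.$$
Put $x_{y,i}=p_y+\frac i2rt_y$ for $i=0,1,2$, and let $(a_0,a_1,a_2)=(-1,2,-1)$. The values of $h_1$ at these three points are $0$, $r^2y/2$ and $0$. Hence
$$\sum_ia_i\hat x_{y,i}=(0,r^2y).$$
Given an $\varepsilon$-embedding $g$ of $\mathcal M_1$, define $f(y)=r^{-2}\sum_ia_ig(\hat x_{y,i})$.

Since $\sum_i a_i=0$, arbitrary vectors $w_i,w_j'$ satisfy
$$\Big\langle\sum_ia_iw_i,\sum_ja_jw'_j\Big\rangle=-\frac12\sum_{i,j}a_ia_j|w_i-w'_j|^2.$$
The diameter of $\mathcal M_1$ is at most $C$, so $g$ changes every squared distance by at most $C\varepsilon$. Therefore $f$ is $C\varepsilon r^{-4}$-accurate. With (12), this proves assertion 1.

**The second manifold.** Put $\rho=r/(32\beta^{1/K})$. Apply (P) at $p_y$ with $R=r/4$ and $d=2\rho$. This gives at least $2^K\beta\ge|Y|+1$ points. Choose distinct points $p_{y,z}$ among them, indexed by $z\in Y\cup\{0\}$, and put $p'_{y,z}=p_{y,z}+2rt_y$.

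The open balls of radius $\rho$ about all the points $p_{y,z}$ and $p'_{y,z}$ are disjoint. Each $p_{y,z}$ lies in $B(p_y,r/2)$. Each $p'_{y,z}$ lies outside all the balls $B(p_{y'},r)$, $y'\in Y$.

Let $\mathcal M_2$ be the graph of
$$h_2=h_1+\sum_{y\in Y}\ \sum_{z\in Y\cup\{0\}}\big(\psi_{p_{y,z},t_y,\rho}+\psi_{p'_{y,z},t_y,\rho}\big)\,z.$$
Differentiate in the direction $t_y$ at $p_{y,z}$ and at $p'_{y,z}$. This shows that
$$(t_y,\ ry+\rho z)\quad\text{and}\quad(t_y,\ \rho z)$$
are tangent vectors of $\mathcal M_2$, for all $y\in Y$ and $z\in Y\cup\{0\}$.

Let $\Phi$ be a linear $\varepsilon$-embedding of $\mathcal M_2$, and write $\Delta(w)=B_\Phi(w,w)$. Unit tangent vectors are limits of unit secants, so $|\Delta|\le C\varepsilon$ on all the vectors just listed. For $y,z\in Y$,
$$2r\rho\,B_\Phi\big((0,y),(0,z)\big)=\Delta(t_y,ry+\rho z)-\Delta(t_y,ry)-\Delta(t_y,\rho z)+\Delta(t_y,0).$$
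Thus $f(y)=\Phi(0,y)$ is $C\varepsilon/(r\rho)$-accurate. By (12), $r\rho\ge c(v^2/\beta^3)^{1/K}$, which proves assertion 2. ∎

### 5.3 Proof of Theorem 1(b)

Let $0<\eta\le1$ be a small absolute constant. The constant $C_2\ge1$ and the accuracy constants below do not depend on $\eta$. We choose $\eta$ after them, and then enlarge $C_0$ so that $C_0\ge\max(1/\eta,4C_1^2)$.

**Regimes II and III.** Let $\mu=\max(m_1,m_2)\ge v$. Apply Lemma 7 with
$$k=\lfloor\eta\mu\rfloor\ge1,\qquad q=256^K.$$
The resulting set $Y$ has at most $\beta=C_2^K\mu$ elements.

Use $\mathcal M_1$ in regime II, where $\mu=m_1$, and $\mathcal M_2$ in regime III, where $\mu=m_2$. Consider an $\varepsilon$-embedding into $\mathbb R^M$, assumed linear in regime III. By Lemma 8 and (2), it yields a $C\mu^{-1/2}$-accurate map on $Y$. For $\eta$ small enough, $C\mu^{-1/2}\le1/(10\sqrt k)$. Lemma 7 then gives
$$M>\tfrac1{26}k\log q\ge cK\mu=cM_*.$$

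**Regime I with $\varepsilon^2\le\eta$.** Apply Lemma 7 with
$$k=\lfloor\eta\varepsilon^{-2}\rfloor\ge1,\qquad q=\lceil256^K\varepsilon\sqrt v\,\rceil.$$
Now $|Y|\le\beta=C_2^Kv$. Every $\varepsilon$-embedding of $\mathcal M_1$ yields a $C\varepsilon$-accurate map on $Y$, and $C\varepsilon\le1/(10\sqrt k)$ for $\eta$ small enough. Therefore
$$M>\tfrac1{26}k\log q\ge c\varepsilon^{-2}\big(K+\log(\varepsilon^2v)\big).$$

**Regime I with $\varepsilon^2>\eta$.** Since $\log v\ge K$, we have $M_*\le C\log v$. The manifold $\mathcal M_0$ contains the $n$ points $o_i$, whose mutual distances lie between two absolute constants. The same holds for their images under any $\varepsilon$-embedding into $\mathbb R^M$. A volume comparison gives $n\le C^M$. By (12) and the choice of $C_0$, we have $n\ge\sqrt v$. Hence $M\ge c\log v\ge cM_*$. ∎

## 6. Remarks

**Why the matrix must depend on the manifold.** The manifold $\mathcal M_0$ has $\lfloor n/2\rfloor$ mutually orthogonal secants, in the directions $e_{2i}-e_{2i-1}$, and $n\ge\sqrt v$. Their images under the Gaussian matrix of [EW] are independent. By the standard lower bound on chi-square tails, each is stretched by more than $1+\varepsilon$ with probability at least $ce^{-CM\varepsilon^2}$.

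When $v\ge C_0^K$ with $C_0$ large, success with probability $1/2$ therefore requires $M\ge c\varepsilon^{-2}(K+\log v)$. So (1) cannot be improved for Gaussian matrices. More generally, in large ambient dimension, any distribution that preserves the length of each fixed vector with high probability needs order $\varepsilon^{-2}$ rows [JW].

**What is not proved.** Theorem 1 is an existence result. We make no claim about running time, and the constants have not been optimized. For nonlinear embeddings in regime III, the argument with $\mathcal M_1$ and $\mu=m_1$ still gives the lower bound $cKm_1$, while Theorem 1(a) gives the upper bound $CKm_2$. We do not determine the optimal nonlinear dimension in that regime.
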